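\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{float}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ntt}[equation]{}

\newcommand{\Mot}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

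\title[An isotropy criterion for groups of type $\E_7$]{An isotropy criterion for groups of type $\E_7$ with arbitrary Tits algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geldhauser, Henke and Zhykhovich proved that a group of type $\E_7$ with split Tits algebra becomes isotropic over an extension of odd degree if its Rost invariant is a sum of two symbols modulo $2$. We extend this criterion to all groups of type $\E_7$. The Rost invariant is taken over the generic splitting field of the Tits algebra, and there is exactly one further obstruction, which in characteristic $0$ is Henke's invariant of degree $5$. An equivalent criterion is that the variety of parabolic subgroups of type $3$ has canonical $2$-dimension at most $14$. We also determine the possible $J$-invariants of $2$-anisotropic groups for each index of the Tits algebra. In particular, the value $(1,1,1,0)$, which was left open, does occur.
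\end{abstract}

\maketitle

\section{Introduction}

The Tits index of a semisimple group, introduced in \cite{Ti66}, records which types of parabolic subgroups exist over the base field $F$. One would like to read it off from cohomological invariants. For a group $G$ of type $\E_7$ the first two invariants are the Brauer class of the Tits algebra $A$, whose index is $1$, $2$, $4$ or $8$, and, once $A$ is split, the Rost invariant.

For split $A$ the problem goes back to Rost and Springer. Garibaldi, Petrov and Semenov \cite[Theorem~10.18]{GaPS16} showed that, up to extensions of odd degree, $G$ is isotropic exactly when its Rost invariant is a sum of two symbols modulo $2$ with a common slot. Geldhauser, Henke and Zhykhovich \cite[Theorem~4.1 and Corollary~4.2]{GHZ26} removed the condition on the slot.

For non-split $A$, let $F_A$ be the generic splitting field of $A$. In characteristic $0$ Henke \cite{He23} constructed an invariant $h_5$ of degree $5$ for the groups which are split by $F_A$. It detects their isotropy up to extensions of odd degree.

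\medskip

In this article we give a criterion which needs no assumption on $A$ (Theorem~\ref{main}). Let $\rho(G)$ be the $2$-primary part of the Rost invariant of $G_{F_A}$. In characteristic $0$ the result says that \emph{$G$ is isotropic over an extension of odd degree if and only if $\rho(G)$ is a sum of at most two symbols up to an extension of odd degree and $h_5$ vanishes over every extension of $F$ which kills $\rho(G)$}. It is enough to compute $h_5$ over a single field, which we construct from $A$ and $\rho(G)$. For split $A$ the second condition is automatic and one gets back the criterion of \cite{GHZ26}, which we use in the proof.

The theorem is proved in every characteristic different from $2$, and it has a purely numerical form: \emph{$G$ is isotropic over an extension of odd degree if and only if the variety of its parabolic subgroups of type $3$ has canonical $2$-dimension at most $14$}. This number and the index of $A$ determine the whole Tits $2$-index (Table~\ref{tab1}).

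\medskip

Section~\ref{sec3} contains the motivic part of the argument. We combine a going down theorem of De Clercq \cite{DC13} with Rost's restriction on the dimension of a binary motive, a strategy which comes from \cite{GaPS16}. The outcome is that, under suitable conditions, the function field of an anisotropic variety has to lower the canonical dimension of another variety.

In Section~\ref{sec4} we compute the relevant canonical dimensions. As in \cite[Section~3]{GHZ26} for type $^2\E_6$, we compare the Tate summands of varieties with the same upper motive; see also \cite{DCQ}.

\medskip

In Section~\ref{sec5} we use vector bundles on a conic to produce an isotropic group with the same invariants $A$ and $\rho$ as $G$. The criterion is proved in Section~\ref{sec6} by comparing the two groups.

\medskip

Finally, in Section~\ref{sec7} we show that the second condition cannot be omitted when $A$ has index $2$ or $4$, and we list all pairs $(\ind A,J(G))$ for $2$-anisotropic groups (Theorem~\ref{jthm}). This answers the question of \cite[Remark~6.5]{GHZ26}: anisotropic groups of type $\E_7$ with the $J$-invariant $(1,1,1,0)$ exist.

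\section{Preliminaries on canonical dimension, motives and groups}

All fields have characteristic different from $2$. Our general references are \cite{KMRT} for groups and involutions and \cite{EKM} for quadratic forms, Chow groups and motives.

\begin{ntt}[Canonical dimension]
A variety is \emph{$2$-isotropic} if it has a closed point of odd degree, and \emph{$2$-anisotropic} otherwise. A group is $2$-isotropic if it is isotropic over an extension of odd degree.

Let $W$ and $Y$ be smooth projective geometrically irreducible varieties over $F$. We write $W\succeq Y$ if $Y_{F(W)}$ is $2$-isotropic. Equivalently, $Y$ is $2$-isotropic over every extension over which $W$ is. If $W\succeq Y$ and $Y\succeq W$, we call the varieties \emph{equivalent} and write $W\approx Y$.

The canonical $2$-dimension $\cd W$ is the least dimension of a closed subvariety $Z\subset W$ such that $Z_{F(W)}$ is $2$-isotropic (see \cite{Ka10}). It vanishes if and only if $W$ is $2$-isotropic, and it is the same for equivalent varieties. It does not increase under field extensions and does not change under extensions of odd degree. If $W\succeq Y$, then
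\begin{equation}\label{ineq}
\cd W_{F(Y)}\le\cd W\le\cd W_{F(Y)}+\dim Y.
\end{equation}
For the second inequality take the closure in $Y\times W\approx W$ of a subvariety computing $\cd W_{F(Y)}$.

We have $\cd\SB(D)=\deg D-1$ for a division algebra $D$ of $2$-power degree \cite{Ka13a}. The quadric of an anisotropic form $q$ with first Witt index $i_1$ has canonical $2$-dimension $\dim q-i_1-1$ (see \cite[\S90]{EKM}).
\end{ntt}

\begin{ntt}[Motives]\label{mot}
We use Chow groups $\Ch$ and Chow motives with coefficients in $\ff_2$. A \emph{flag variety} is a variety $X_\Theta$ of parabolic subgroups of type $\Theta$ in a semisimple group of inner type. Here $\Theta$ is a subset of the set $\Delta$ of simple roots, and $X_\Delta$ is the variety of Borel subgroups. Motives of flag varieties satisfy the Krull--Schmidt principle. Their complete decompositions do not change under purely transcendental extensions and extensions of odd degree. The upper motive $\U(X)$ is the indecomposable summand of $\Mot(X)$ with $\Ch^0\ne0$. We need the following results of Karpenko and De Clercq.

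\smallskip
(M1) Every indecomposable summand of $\Mot(X_\Theta)$ is a Tate twist $\U(X_{\Theta'})\{i\}$ with $\Theta'\supset\Theta$. Two flag varieties have isomorphic upper motives if and only if they are equivalent \cite{Ka13a}.

(M2) The largest $d$ such that $\ff_2\{d\}$ occurs in $\U(X)$ over a splitting field is $d=\cd X$, and $\U(X)\simeq\U(X)^*\{d\}$ (see \cite[Section~5]{Ka10}).

(M3) Let $W$ and $X$ be flag varieties with $X(F(W))\ne\emptyset$, let $M$ be a summand of $\Mot(X)$ and let $E=F(X)$. If $\cd W_E=\cd W$ and $\U(W_E)\{i\}$ is a summand of $M_E$, then $\U(W)\{i\}$ is a summand of $M$.

\smallskip
The last statement is \cite[Theorem~1]{DC13} applied to $\U(W)$. Its first hypothesis holds since $E(W)/F(W)$ is purely transcendental. Its second hypothesis asks that $\U(W_E)$ contain both the lowest and the highest Tate twist of $\U(W)_E$ over a splitting field, and this follows from (M2).
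\end{ntt}

\begin{ntt}[Groups of type $\E_7$]\label{groups}
Let $G$ be a group of type $\E_7$ with Tits algebra $A$. We number the simple roots as in Bourbaki. Let $\Theta(G)$ be the set of all $i$ such that $X_i$ is $2$-isotropic, that is, the set of circled vertices of the Tits index over a $2$-special closure of $F$. It is either empty or one of the sets in Table~\ref{tab1} (see \cite{Ti66}, \cite{DCG17}). The first three columns of the table are known. The other three are established in Section~\ref{sec4}.

\begin{table}[H]
\caption{$2$-isotropic groups of type $\E_7$}\label{tab1}
\begin{tabular}{c|c|c||c|c|c}
$\Theta(G)$ & anisotropic kernel & $\ind A$ & $\ell(G)$ & $\cd X_{1,6}$ & $\cd X_3$\\
\hline
$\Delta$ & trivial & $1$ & $0$ & $0$ & $0$\\
$\{1,6,7\}$ & $\D_4$ & $1$ & $1$ & $0$ & $3$\\
$\{1\}$ & $\D_6$ & $1$ & $2$ & $9$ & $8$\\
\hline
$\{1,3,4,6\}$ & $3\A_1$ & $2$ & $0$ & $0$ & $0$\\
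$\{1,6\}$ & $\D_4+\A_1$ & $2$ & $1$ & $0$ & $5$\\
$\{6\}$ & $\D_5+\A_1$ & $2$ & $1$ & $8$ & $11$\\
$\{1\}$ & $\D_6$ & $2$ or $4$ & $2$ & $17$ & $14$
\end{tabular}
\end{table}

By the first column, every $X_\Theta$ with $\Theta\ne\emptyset$ is equivalent to one of $X_1$, $X_6$, $X_{1,6}$, $X_3$, $X_7$, $X_\Delta$. Moreover, $X_4\approx X_3\succeq X_{1,6}$ and $X_7\succeq X_{1,6}$. If $A$ is split, then $X_3\approx X_\Delta$ and $X_7\approx X_{1,6}$. The algebra $A$ splits over $F(X_7)$, while a non-split $A$ stays non-split over $F(X_\Theta)$ for $\Theta\subset\{1,3,4,6\}$ (see \cite{MT95}).

The Levi subgroups are described as follows (see \cite{Ti66} and \cite[Theorems~2 and~3]{PSt11}).

\smallskip
(a) If $X_1(F)\ne\emptyset$, the semisimple part of a Levi subgroup of type $1$ is isogenous to $\Spin(B,\sigma)$. Here $B$ has degree $12$, $[B]=[A]$, the orthogonal involution $\sigma$ has trivial discriminant, and one component of its Clifford algebra is split. Every such pair $(B,\sigma)$ occurs.

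(b) If $X_6(F)\ne\emptyset$, the semisimple part of a Levi subgroup of type $6$ is isogenous to $\SL_1(Q)\times\Spin(\varphi)$. Here $Q$ is a quaternion algebra, $[Q]=[A]$, and $\varphi\in I^2F$ is a $10$-dimensional form with Clifford invariant $[Q]$. Every such pair $(Q,\varphi)$ occurs.
\end{ntt}

\begin{ntt}[Rost invariant, $J$-invariant and Henke's invariant]\label{inv}
Let $D$ be the division algebra Brauer equivalent to $A$ and put $F_A=F(\SB(D))$. We denote by
$$\rho(G)\in H^3(F_A,\zz/4(2))$$
the $2$-primary component of the Rost invariant of $G_{F_A}$. In the cases (a) and (b) it is the Arason invariant $e_3$ of the form adjoint to $\sigma_{F_A}$ and of $\varphi_{F_A}$ respectively. Replacing $D$ by a Brauer equivalent algebra changes $F_A$ by a purely transcendental extension. Hence the equalities $\rho(G)=0$ and $\rho(G)=\rho(G')$, for $G'$ with the same Tits algebra, persist under extensions of $F$.

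We put $\ell(G)=0,1,2,3$ if $\Theta(G_{F_A})$ equals $\Delta$, $\{1,6,7\}$, $\{1\}$, $\emptyset$ respectively. For a smooth projective geometrically irreducible variety $Y$ the definition gives
\begin{equation}\label{stable}
\ell(G_{F(Y)})=\ell(G)\quad\text{if $Y_{F_A}$ is $2$-isotropic.}
\end{equation}

Let $J(G)=(j_1,j_2,j_3,j_4)$ be the $J$-invariant modulo $2$ of the adjoint group \cite{PSZ08}. Its entries are $0$ or $1$, and $j_1=0$ if and only if $A$ is split. The other entries do not change over $F_A$ by \cite[Theorem~4.1]{Zh24}. Therefore \cite[Table~10.B]{GaPS16} gives $j_2\ge j_3\ge j_4$ and $j_2+j_3+j_4=\ell(G)$. By \cite{PSZ08} the motive $\U(X_\Delta)$ has rank $2^{j_1+\ell(G)}$, and
\begin{equation}\label{borel}
\cd X_\Delta=j_1+3j_2+5j_3+9j_4.
\end{equation}

If $F$ has characteristic $0$ and $\ell(G)=0$, then Henke's invariant $h_5(G)\in H^5(F,\mu_2)$ is defined. It vanishes if and only if $X_1$ is $2$-isotropic (see \cite[Chapter~12]{He23} and \cite[Section~5]{GHZ26}). We use $h_5$ only to translate the criterion into cohomological terms.
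\end{ntt}

\section{Upper motives over function fields}\label{sec3}

For a flag variety $W$ let $T(W)=\sum n_it^i$, where $n_i$ is the number of summands $\ff_2\{i\}$ in the complete decomposition of $\Mot(W)_{F(W)}$. Define $\tau(W)$ in the same way from $\U(W)_{F(W)}$. The \emph{exponents} of a polynomial are the degrees of its non-zero terms.

\begin{lem}\label{trace}
Let $W$, $W'$ and $Y$ be flag varieties.

1) If $W'\approx W$, then $\tau(W)\le T(W')$ coefficientwise.

2) The polynomial $\tau(W)$ is palindromic of degree $\cd W$.

3) If $W\succeq Y$, then $\cd W-\cd W_{F(Y)}$ is an exponent of $\tau(W)$.
\end{lem}
\begin{proof}
A flag variety with a rational point is rational. So complete decompositions do not change over the function field of a $2$-isotropic flag variety. Now 1) follows from (M1) by passing to $F(W\times W')$. Statement 2) follows from (M2), since $\tau(W)$ has constant term $1$.

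The motive $\U(W_{F(Y)})$ is a summand of $\U(W)_{F(Y)}$. Passing to $F(W\times Y)$ we get $\tau(W_{F(Y)})\le\tau(W)$. Thus $\cd W_{F(Y)}$ is an exponent of $\tau(W)$, and 3) follows from 2).
\end{proof}

The next lemma is essentially due to Rost \cite{Ro06}; see also \cite{S16}. We include the argument, since we need it in positive characteristic and for $d<\dim X$.

\begin{lem}\label{binary}
Let $X$ be a $2$-anisotropic flag variety and $E=F(X)$. If $\U(X)_E\simeq\ff_2\oplus\ff_2\{d\}$, then $d+1$ is a power of $2$.
\end{lem}
\begin{proof}
We may assume that $F$ is $2$-special. Put $U=\U(X)$, so that $d=\cd X>0$. Let $x$ be the generator of $\Ch^d(U_E)\subset\Ch^d(X_E)$. The isomorphism $U\simeq U^*\{d\}$ is a class $a\in\Ch^d(U\otimes U)\subset\Ch^d(X\times X)$, and its invertibility forces
$$a_E=x\times1+1\times x.$$
The isomorphism also identifies $\Ch_d(U)$ with $\Ch^0(U)$, so the generator of $\Ch_d(U_E)$ is defined over $F$. Hence $x$ has odd degree on some $d$-dimensional integral $F$-subvariety of $X$. By Gabber's theorem \cite[Theorem~2.1]{IT14} this subvariety has a smooth projective alteration $Z$ of odd degree. We get $f\colon Z\to X$ with $\deg f^*x$ odd. The varieties $Z$ and $Z\times Z$ are $2$-anisotropic, so $\frac12\deg$ is a well-defined map from their groups $\Ch_0$ to $\ff_2$.

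Let $\alpha=(f\times f)^*a$ and $c_i=c_i(-T_Z)$, and let $S^i$ be the Steenrod operations. Both projections send $\alpha$ to $[Z]$. The Riemann--Roch formula for Steenrod operations \cite[\S61]{EKM}, applied to the first projection, gives
$$\sum_{i=0}^d\tfrac12\deg\big(S^i(\alpha)\cdot(1\times c_{d-i})\big)=0\quad\text{in }\ff_2.$$
The term with $i=0$ is $\frac12\deg c_d$. The term with $i=d$ is $\frac12\deg\alpha^2$. It equals $1$, because over $E$ an integral lift of $\alpha$ has the form $y\times1+1\times y+2\beta$ with $y$ a zero-cycle of odd degree.

Let $0<i<d$. Over $E$ an integral lift of $S^i(a)$ has the form $w\times1+1\times w+2\beta$, and $f^*w=0$ for dimension reasons. So the $i$-th term is $\deg(\gamma\cdot f_*c_{d-i})$, where $\gamma=\pr_{2*}(\beta\cdot(f_*[Z]\times1))$ is a cycle on $X_E$. If this degree were odd, then some $i$-dimensional $F$-subvariety of $X$ would be $2$-isotropic over $E$. This contradicts $\cd X=d$. We conclude that $\deg c_d\equiv2\bmod4$.

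The variety $Z$ has a class in the Lazard ring $\mathbb L$ with the same Chern numbers \cite{Me02}, and all of them are even. The ideal of such classes is generated by elements $v_n$ of dimension $2^n-1$, $n\ge0$ (see \cite{La73}). The number $\deg c_{\mathrm{top}}(-T)$ defines a ring homomorphism $\mathbb L\to\zz$. It is even in positive dimensions by the Riemann--Roch formula for the map to a point. If $d+1$ were not a power of $2$, then $[Z]=\sum v_nb_n$ with all $b_n$ of positive dimension, and $\deg c_d$ would be divisible by $4$.
\end{proof}

\begin{prop}\label{drop}
Let $X=X_\Theta$ and $E=F(X)$. Assume that $\tau(X)=1+t^d$, where $d+1$ is not a power of $2$. Then $0<\cd W_E<\cd W$ for some $W=X_{\Theta'}$ with $\Theta'\supset\Theta$.
\end{prop}
\begin{proof}
By Lemma~\ref{binary} the motive $\U(X)_E$ has an indecomposable summand which is not a Tate motive. By (M1) it is $\U(W_E)\{i\}$ with $W=X_{\Theta'}$, $\Theta'\supset\Theta$ and $\cd W_E>0$. We have $i>0$, since $\Ch^0(X_E)=\ff_2$. If $\cd W_E=\cd W$, then by (M3) the motive $\U(W)\{i\}$ is a summand of the indecomposable motive $\U(X)$. This is impossible for $i>0$.
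\end{proof}

\section{On the Rost invariant and the canonical dimensions of $\E_7$-varieties}\label{sec4}

From now on $G$ is a group of type $\E_7$ over $F$ with Tits algebra $A$.

By theorems of Pfister, a $10$-dimensional form in $I^3$ is isotropic, and a $12$-dimensional form in $I^3$ is a product of a binary form and an Albert form. We also use that \emph{two $12$-dimensional forms in $I^3$ with the same Arason invariant are similar}. For anisotropic forms this is a theorem of Hoffmann \cite{Ho99}. An isotropic form is Witt equivalent to a scalar multiple of a $3$-fold Pfister form, which is determined by $e_3$. The mixed case does not occur, since an anisotropic form of dimension $12$ is not divisible by a $3$-fold Pfister form.

\begin{lem}\label{rost}
The following conditions are equivalent:

1) Over some extension of $F_A$ of odd degree, $\rho(G)$ is a sum of at most two symbols modulo $2$.

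2) $\ell(G)\le2$.

3) $\rho(G)=e_3(q)$ for a $12$-dimensional form $q\in I^3F_A$.

\noindent If they hold, then the anisotropic part of $q$ has dimension $0$, $8$, $12$ for $\ell(G)=0,1,2$ respectively. In particular, $\ell(G)$ depends only on $\rho(G)$, and $\ell(G)=0$ if and only if $\rho(G)=0$.
\end{lem}
\begin{proof}
The implication 1)$\Rightarrow$2) is \cite[Corollary~4.2]{GHZ26}, and 3)$\Rightarrow$1) follows from Pfister's theorem.

Assume 2) and put $K=F_A$. By \ref{groups}(a) there are an extension $L/K$ of odd degree and a $12$-dimensional form $q\in I^3L$ with $e_3(q)=\rho(G)_L$. Purely inseparable extensions affect neither quadratic forms nor Galois cohomology, so we may assume that $L/K$ is separable. Choose a $K$-linear map $s\colon L\to K$ whose Scharlau transfer satisfies $s_*\langle1\rangle=\langle1\rangle$ in the Witt ring.

Let $q_1$ and $q_2$ be the two extensions of $q$ to $L\otimes_KL$. They have the same Arason invariant over every factor of this algebra. Hence $q_1\simeq\langle g\rangle q_2$ for a unit $g$, and in the Witt ring of $L$ we have
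$$(s_*q)_L=(s\otimes1)_*(q_1)=(s\otimes1)_*\langle g\rangle\cdot q.$$
The first factor on the right has odd dimension, so it is congruent modulo $I^2$ to some $\langle c\rangle$. After replacing $q$ by $\langle c\rangle q$, the form $q$ is congruent modulo $I^5$ to a form defined over $K$. Now $q_1\perp-q_2$ has dimension $24$ and lies in $I^5$, so it is hyperbolic by the Arason--Pfister Hauptsatz. Thus we can take $g=1$ and obtain $(s_*q)_L=q$. By Springer's theorem $q$ is defined over $K$. This gives 3), because restriction to $L$ is injective on $2$-primary cohomology.

The assertion on the anisotropic part follows from \ref{groups}(a), Springer's theorem and the uniqueness of $q$ up to similarity.
\end{proof}

\begin{lem}\label{ell}
1) The values of $\ell(G)$ are as in Table~\ref{tab1}.

2) Assume that $A$ is not split and $\ell(G)\in\{1,2\}$. Then $\Theta(G_{F(X_7)})=\{1,6,7\}$ and $\Theta(G_{F(X_{1,6})})=\{1,6\}$.
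\end{lem}
\begin{proof}
1) We may assume that $F$ is $2$-special and $A$ is not split. If $\Theta(G)=\{1\}$, then $\sigma$ is anisotropic. It stays anisotropic over $F_A$ by Karpenko's theorem \cite{Ka13b}, so $\ell(G)=2$.

In the other three cases the form $\varphi$ of \ref{groups}(b) has an anisotropic part of dimension $4$, $8$ or $10$. The form $\varphi_{F_A}$ lies in $I^3$, so $\ell(G)\le1$. It is hyperbolic if and only if the anisotropic part of $\varphi$ is a multiple of the norm form of $Q$. In view of the Clifford invariant this happens exactly in dimension $4$.

2) Over $F_A$ the variety $X_7$ is equivalent to the quadric of the form $q$ from Lemma~\ref{rost}. This form is neither hyperbolic nor similar to a Pfister form, so it is not hyperbolic over its function field. Thus $\ell(G_{F(X_7)})=1$. Since $X_7\succeq X_{1,6}$, we also have $\ell(G_{F(X_{1,6})})\ne0$. It remains to apply 1).
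\end{proof}

\begin{ntt}[Tate summands]
If $X_\Theta$ has a rational point, let $X_i^\Theta$ be the fibre of $X_{\Theta\cup\{i\}}\to X_\Theta$ over it. This is a flag variety of the Levi subgroup, and $X_i^\Theta\approx X_i$. We abbreviate
$$[n_1,\dots,n_k]=\prod_i(1+t^{n_i}),\qquad u=1+t+t^2,\qquad v=1+t^4+t^8.$$
Table~\ref{tab2} gives the polynomials $T(W)$ which we need.

\begin{table}[H]
\caption{The polynomials $T(W)$}\label{tab2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ll}
$\Theta(G_{F(W)})$ & \multicolumn{2}{c}{$W\colon\ T(W)$}\\
\hline
$\{1\}$ & $X_1\colon[33]$ & \\
\hline
$\{6\}$ & $X_6\colon[42]$ & \\
\hline
$\{1,6\}$ & $X_1\colon[8,25]$ & $X_6\colon[17,25]$\\
 & $X_1^6\colon[8]$ & $X_6^1\colon[17]$\\
 & $X_{1,6}\colon[8,17,25]$ & \\
\hline
$\{1,6,7\}$ & $X_7\colon[1,9,17]$ & \\
\hline
$\{1,3,4,6\}$ & $X_1\colon u[6,10,15]$ & $X_6\colon v[9,10,15]$\\
 & $X_3\colon u[5,6,9,10,15]$ & $X_4\colon v[5,6,9,10,15]$\\
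 & $X_3^1\colon[1,5,9]$ & $X_4^1\colon v[5,9]$\\
 & $X_3^6\colon u[5,6]$ & $X_4^6\colon[4,5,6]$\\
 & $X_3^{1,6}\colon[1,5]$ & $X_4^{1,6}\colon[4,5]$
\end{tabular}
\end{table}

To obtain the table, pass to a $2$-special closure of $F(W)$. By \cite{CGM05} and \cite{Br05} the motive of $W$ is a sum of twisted motives of the components of the fixed locus of a maximal split torus. The anisotropic components have no Tate summands. The other components are points, one for each relative Bruhat cell, and the twist is the dimension of the cell.

So $T(W)$ is the Poincar\'e polynomial of the relative Weyl group divided by that of its parabolic subgroup corresponding to $W$. Here each simple reflection is weighted by the dimension of its cell. The weights and the polynomials (see \cite{Mac72}) are as follows.
\begin{itemize}
\item For $\{1,6\}$ the type is $\mathrm B_2$, the weights are $8,17$, and the polynomial is $[8,17,25]$.
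\item For $\{1,6,7\}$ the type is $\mathrm C_3$, the weights are $8,8,1$, and the polynomial is $(1+t^8+t^{16})[1,8,9,17]$.
\item For $\{1,3,4,6\}$ the type is $\mathrm F_4$, the weights are $1,1,4,4$, and the polynomial is $uv[1,4,5,6,9,10,15]$. The subgroups on $\{1,3,4\}$, $\{3,4,6\}$, $\{3,4\}$, $\{1,3\}$, $\{4,6\}$ have the polynomials $u[1,4,5,6]$, $v[1,4,5,9]$, $[1,4,5]$, $u[1]$, $v[4]$.
\end{itemize}
\end{ntt}

\begin{prop}\label{index}
Assume that $A$ is not split.

1) If $\ell(G)\le1$, then $\ind A=2$ and $\cd X_7=1$.

2) If $\ell(G)=2$, then $\ind A\le4$ and $\cd X_7=10$.
\end{prop}
\begin{proof}
1) We have $X_7\approx\SB(D)$, so $\cd X_7=\ind A-1\in\{1,3,7\}$. If $\ell(G)=0$, then $X_7\approx X_\Delta$ and we apply \eqref{borel}. If $\ell(G)=1$, then $\cd X_7$ is an exponent of $[1,9,17]$ by Lemmas~\ref{trace} and~\ref{ell}. In both cases $\cd X_7=1$.

2) Over $F_A$ the variety $X_7$ is equivalent to the quadric of $q$. This form has dimension $12$ and first Witt index $2$, so $\cd(X_7)_{F_A}=9$. By \eqref{ineq} the number $c=\cd X_7$ satisfies $9\le c\le16$. By 1) we have $\cd(X_7)_{F(X_6)}=1$. So both $c$ and $c-1$ are exponents of $[1,9,17]$ by Lemma~\ref{trace}, and $c=10$.

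Over $E=F(X_1)$ the algebra $A$ is not split and $\ell(G_E)=2$. Hence $\cd(X_7)_E=10$, and $\U((X_\Delta)_E)$ has rank $8$. Consider the two $E$-motives $\U(X_7)_E$ and $\Mot(X_7^1)$. The second has rank $12$, since $X_7^1$ is a form of a $10$-dimensional quadric. By (M1) both are sums of twists of $\U((X_7)_E)$ and $\U((X_\Delta)_E)$. In both the highest Tate twist is $10$, so $\U((X_7)_E)$ occurs exactly once. Therefore the rank of $\U(X_7)$ is congruent to $12$ modulo $8$.

Lift the projector of $\U(X_7)$ to a projector modulo $8$ and intersect it with the diagonal (cf. \cite[Lemma~2.21]{Ka13a}). We get a zero-cycle on $X_7$ whose degree is congruent to the rank, hence to $4$, modulo $8$. Every residue field of $X_7$ splits $A$, so $\ind A\le4$.
\end{proof}

\begin{cor}\label{test}
Assume that $A$ is not split. Let $X=X_1$ and $\ell(G)\le2$, or let $X=X_6$ and $\ell(G)\le1$. If $\tau(X)=1+t^d$ and $d+1$ is not a power of $2$, then
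$$0<\cd W_{F(X)}<\cd W\quad\text{for }W=X_3\text{ or for }W=X_{1,6}.$$
\end{cor}
\begin{proof}
Over $F(X)$ the algebra $A$ stays non-split, and $\ell$ does not change by \eqref{stable}. So $\cd X_\Delta$ and $\cd X_7$ do not change, by \eqref{borel} and Proposition~\ref{index}. The variety $W$ of Proposition~\ref{drop} is therefore not equivalent to $X$, $X_7$ or $X_\Delta$. Hence it is equivalent to $X_3$ or $X_{1,6}$.
\end{proof}

\begin{prop}\label{values}
The values of $\cd X_{1,6}$ and $\cd X_3$ are as in Table~\ref{tab1}.
\end{prop}
\begin{proof}
We may assume that $F$ is $2$-special. If $A$ is split, then $X_3\approx X_\Delta$ and $X_{1,6}$ is equivalent to the quadric of $q$. This gives the first three rows, and the fourth row is clear.

In the last two rows $X_{1,6}$ is $2$-anisotropic and equivalent to $X_1^6$ and $X_6^1$ respectively. So $\cd X_{1,6}$ equals $8$ and $17$ by Lemma~\ref{ell} and Table~\ref{tab2}. It remains to compute $c=\cd X_3$ in the last three rows. We apply Lemma~\ref{trace} to the equivalent varieties $X_3$, $X_3^{\Theta(G)}$ and $X_4^{\Theta(G)}$.

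Let $\Theta(G)=\{1,6\}$. The only positive common exponent of $[1,5]$ and $[4,5]$ is $5$, so $c=5$. Consequently, in the other two cases $\cd(X_3)_{F(X_{1,6})}=5$, and both $c$ and $c-5$ are exponents of $\tau(X_3)$.

Let $\Theta(G)=\{6\}$. The common exponents of $u[5,6]$ and $[4,5,6]$ are $0,5,6,11$, so $c$ is $5$ or $11$. We have $X_1\approx X_{1,6}\approx X_1^6$, whence $\tau(X_1)=1+t^8$. Corollary~\ref{test} for $X_1$ gives $c>5$.

Let $\Theta(G)=\{1\}$. The common exponents of $[1,5,9]$ and $v[5,9]$ are $0,5,9,14$, so $c$ is $5$ or $14$. Since $\ell(G)=2$, we have $c\ge\cd(X_3)_{F_A}=8$.
\end{proof}

In characteristic $0$ the next lemma also follows from the binary motive constructed in \cite{He23}.

\begin{lem}\label{fifteen}
If $\ell(G)=0$ and $G$ is $2$-anisotropic, then $\cd X_3\ge15$.
\end{lem}
\begin{proof}
The algebra $A$ is not split, and $X_1\approx X_6\approx X_{1,6}\approx X_3$ by Table~\ref{tab1}. The common exponents of $u[6,10,15]$ and $v[9,10,15]$ below $15$ are $0,8,10$, each with coefficient $1$. If $\cd X_3<15$, then the palindromic polynomial $\tau(X_1)$ equals $1+t^8$ or $1+t^{10}$. This contradicts Corollary~\ref{test}, because $X_3$ and $X_{1,6}$ are $2$-isotropic over $F(X_1)$.
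\end{proof}

\section{Groups with a quaternion Tits algebra}\label{sec5}

A \emph{companion} of $G$ is a $2$-isotropic group $G'$ of type $\E_7$ over $F$ with the same Tits algebra and with $\rho(G')=\rho(G)$. We construct companions by descent from the function field of a conic. The use of quadratic bundles for such a descent goes back to Rost \cite{Ro90}; see also \cite{MT16}.

\begin{prop}\label{conic}
Assume that $F$ is $2$-special, $\ind A=2$ and $\ell(G)\le2$. If $G$ has no companion, then $\ell(G)=2$ and there is a smooth projective geometrically irreducible variety $V$ of dimension $32$, constructed from $A$ and $\rho(G)$, such that $X_1\succeq V$ and $G$ has a companion over a $2$-special closure of $F(V)$.
\end{prop}
\begin{proof}
Let $C=\SB(D)$, so that $F_A=F(C)$, and let $n_D$ be the norm form of $D$. If $\ell(G)=0$, a companion is given by \ref{groups}(b) with $\varphi$ Witt equivalent to $n_D$. Otherwise Lemma~\ref{rost} provides an anisotropic form $q\in I^3F(C)$ of dimension $n\in\{8,12\}$ with $e_3(q)=\rho(G)$.

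\smallskip
{\it Step 1.} Extension of $q$ to the conic.

The field $F$ is perfect, so the completion of $F(C)$ at a closed point $x$ is $F(x)((\varpi))$. Over this field $q$ is Witt equivalent to $q'\perp\langle\varpi\rangle q''$ with anisotropic $F(x)$-forms $q'$ and $q''$. Here $q''\in I^2$ and $q'\perp q''\in I^3$. Since $F(x)$ splits $A$, the Rost invariant of $G$ over the completion comes from $F(x)$. So its residue $e_2(q'')$ vanishes, and both $q'$ and $q''$ lie in $I^3$. The sum of their dimensions is less than $16$, so one of them is zero.

Thus for every $x$ there is $\varepsilon_x\in\{0,1\}$ such that $\langle\varpi^{\varepsilon_x}\rangle q$ has a unimodular lattice at $x$. For almost all $x$ we take $\varepsilon_x=0$ and the lattice spanned by a fixed basis. These lattices form a vector bundle $\mathcal E$ on $C$, on which $q$ is non-degenerate with values in $\mathcal L=\OO(\sum\varepsilon_xx)$. Since $C$ has no points of odd degree, $\deg\mathcal L=2m$ is even.

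\smallskip
{\it Step 2.} Descent to $F$.

Over an algebraic closure $\mathcal E\simeq\bigoplus\OO(a_i)$ with $\sum a_i=nm$. The sum of the summands of maximal degree $a$ is defined over $F$, and it is totally isotropic if $a>m$. As $q$ is anisotropic, all $a_i$ equal $m$. Hence $B=\End(\mathcal E)$ is a central simple $F$-algebra of degree $n$, with an orthogonal involution $\sigma$ which over $F(C)$ is adjoint to $q$.

The discriminant of $\sigma$ is trivial, since $F$ is algebraically closed in $F(C)$. The algebra $B$ and the components $B^\pm$ of the Clifford algebra split over $F(C)$, so their classes lie in $\{0,[A]\}$. Moreover, $[B]+[B^+]+[B^-]=0$ by \cite[(9.14)]{KMRT}. Note that \emph{$B$ is not split if $m$ is odd}: an idempotent of rank one would cut out a line bundle of degree $m$ on $C$.

Let $n=8$. One of $B$, $B^+$, $B^-$ is split. Over $F(C)$ the involutions of all three are adjoint to the Pfister form similar to $q$. By triality \cite[\S42.A]{KMRT} we obtain an $8$-dimensional form $\psi\in I^2F$ with Clifford invariant $0$ or $[A]$ and with $e_3(\psi_{F(C)})=\rho(G)$. If the invariant is $[A]$, put $\varphi=\psi\perp\langle1,-1\rangle$. Otherwise $\psi$ is similar to a Pfister form $\pi$, and we let $\varphi$ be the $10$-dimensional form Witt equivalent to $\pi\perp-n_D$. In both cases \ref{groups}(b) gives a companion.

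Let $n=12$. If $B$ is not split, then one of $B^\pm$ is split, and \ref{groups}(a) gives a companion.

\smallskip
{\it Step 3.} The variety $V$.

In the remaining case $\ell(G)=2$, and $q$ is similar to $\psi_{F(C)}$ for a $12$-dimensional form $\psi\in I^2F$. Let $Z$ be the product of $C$ and a component of the maximal orthogonal Grassmannian of $\psi$. Then $\dim Z=16$. Let $V$ be the Hilbert scheme of subschemes of length $2$ of $Z$. It is smooth, projective and geometrically irreducible of dimension $32$.

We show that $X_1\succeq V$. Let $K$ be a $2$-special closure of $F(X_1)$, and let $(B',\sigma')$ be given by \ref{groups}(a) for $G_K$. Then $B'\simeq M_6(D_K)$ and $D_K$ is not split. So $B'\otimes\OO_{C_K}$ is the endomorphism algebra of a bundle which is geometrically $\OO(1)^{12}$. The involution $\sigma'$ is adjoint to a non-degenerate form on this bundle with values in a line bundle $\mathcal L'$ of degree $2$. The generic fibre of this form has the same Arason invariant as $\psi_{K(C)}$, hence is similar to it. Choose a rational section of $\mathcal L'$ which identifies the two forms.

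The divisor of this section has degree $2$, and the degree of a closed point of $C_K$ is $2$ or a multiple of $4$. So some point $x$ of degree $2$ occurs in the divisor with odd multiplicity. Then $\langle\varpi\rangle\psi$ has a unimodular lattice at $x$, which means that $\psi_{K(x)}$ is hyperbolic. Thus $Z_K$ has a point of degree $2$, and $V(K)\ne\emptyset$.

Now let $K$ be a $2$-special closure of $F(V)$. Since $X_1\succeq V$, the algebra $A_K$ is not split and $\ell(G_K)=2$. By the definition of $V$ there is a point $x\in C_K$ of degree $2$ such that $\psi_{K(x)}$ is hyperbolic. So in Step~1 for the form $\psi_{K(C)}$ we may take $\varepsilon_x=1$ and $\varepsilon_y=0$ for all $y\ne x$. Then $m=1$, and Step~2 gives a companion of $G_K$.
\end{proof}

\section{The isotropy criterion}\label{sec6}

Consider the following two conditions on $G$.

\smallskip
\noindent(R) Over some extension of $F_A$ of odd degree, $\rho(G)$ is a sum of at most two symbols modulo $2$.

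\smallskip
\noindent(H) For every field extension $L/F$ with $\rho(G_L)=0$ the group $G_L$ is $2$-isotropic.

\smallskip
If $\rho(G_L)=0$, then by Table~\ref{tab1} the $2$-isotropy of $G_L$, of $(X_1)_L$ and of $(X_3)_L$ are equivalent. So in characteristic $0$ condition (H) says that $h_5(G_L)=0$ whenever $\rho(G_L)=0$.

\begin{thm}\label{main}
Let $G$ be an arbitrary group of type $\E_7$ over a field $F$ of characteristic different from $2$. The following conditions are equivalent:

1) $G$ is isotropic over an extension of $F$ of odd degree.

2) $G$ satisfies {\rm(R)} and {\rm(H)}.

3) $\cd X_3\le14$.

\noindent Moreover, if {\rm(R)} holds, then there is an extension $\widetilde F/F$, constructed from $A$ and $\rho(G)$ alone, such that $\rho(G_{\widetilde F})=0$ and it suffices to check {\rm(H)} for $L=\widetilde F$. In characteristic $0$ the group $G$ is then $2$-isotropic if and only if $h_5(G_{\widetilde F})=0$.
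\end{thm}

We first treat the groups which have a companion, and then reduce index $4$ to index $2$.

\begin{prop}\label{compare}
If $G$ satisfies {\rm(H)} and has a companion $G'$, then $G$ is $2$-isotropic.
\end{prop}
\begin{proof}
Write $X'_\Theta$ for the flag varieties of $G'$. Over every extension $L/F$ both groups satisfy (H) and have the same invariants $A$, $\rho$ and $\ell$. Each of $X_3$ and $X_3'$ is $2$-isotropic over $L$ if and only if $\rho(G_L)=0$. Hence $X_3\approx X_3'$.

\smallskip
{\it Step 1.} We have $X_{1,6}\approx X'_{1,6}$.

We use only the properties just listed. They are symmetric in $G$ and $G'$ and stable under field extensions. So it suffices to assume that $X'_{1,6}$ is $2$-isotropic and to prove the same for $X_{1,6}$. We have $\ell(G)\le1$, so the claim is clear if $A$ is split. For $\ell(G)=0$ it follows from (H).

There remains the case $\Theta(G')=\{1,6\}$. Here $\ell(G)=1$ and $\cd X_3=\cd X_3'=5$. Over each of the fields $F(X_1)$ and $F(X_6)$ the group $G$ is isotropic, $A$ is not split, $\ell=1$ and $\cd X_3\le5$. By Table~\ref{tab1} the circled set over both fields is $\{1,6\}$. Hence $X_1\approx X_6\approx X_{1,6}$.

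Suppose that these varieties are $2$-anisotropic. Comparing $[8,25]$ with $[17,25]$ we get $\tau(X_1)=1+t^{25}$. But over $F(X_1)$ the variety $X_{1,6}$ is $2$-isotropic, and $\cd X_3$ is still $5$. This contradicts Corollary~\ref{test}.

\smallskip
If $A$ is split, then $G$ is $2$-isotropic because $\ell(G)=\ell(G')\le2$. In view of Step~1 it remains to consider the groups $G'$ in the last two rows of Table~\ref{tab1}.

\smallskip
{\it Step 2.} The case $\Theta(G')=\{6\}$.

We have $\ell(G)=1$, $\cd X_{1,6}=8$ and $\cd X_3=11$. The circled set of $G$ over $F(X_6)$ is $\{6\}$ or $\{1,6\}$. In the second case $X_6\approx X_{1,6}$, and $8$ would be an exponent of $[17,25]$. So the set is $\{6\}$, and the two canonical dimensions keep their values over $F(X_6)$. If $X_6$ were $2$-anisotropic, then $\tau(X_6)=1+t^{42}$, contrary to Corollary~\ref{test}.

\smallskip
{\it Step 3.} The case $\Theta(G')=\{1\}$.

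We have $\ell(G)=2$, $\cd X_{1,6}=17$ and $\cd X_3=14$. The group $G_{F(X_1)}$ belongs to the last row of Table~\ref{tab1}, so these values do not change over $F(X_1)$. If $X_1$ were $2$-anisotropic, then $\tau(X_1)=1+t^{33}$, contrary to Corollary~\ref{test}.
\end{proof}

\begin{lem}\label{four}
Assume that $\ind A=4$ and $\ell(G)=2$. Let $Y=\SB_2(D)$ be the variety of right ideals of reduced dimension $2$ in $D$. If $G_{F(Y)}$ is $2$-isotropic, then so is $G$.
\end{lem}
\begin{proof}
The variety $Y$ has dimension $4$. It has a rational point exactly over the fields over which $A$ has index at most $2$, and $\ind A_{F(Y)}=2$. By \eqref{stable} both $G_{F(Y)}$ and $G_{F(X_1)}$ belong to the last row of Table~\ref{tab1}.

Let $W$ be $X_{1,6}$ or $X_3$. Then $W\succeq Y$. By \eqref{ineq} and Lemma~\ref{trace} the number $\cd W-\cd W_{F(Y)}$ is an exponent of $\tau(W)$ not exceeding $4$. The polynomial $T(X_{1,6})=[8,17,25]$ has no positive exponents in this range. Those of $T(X_3)$ are $1$ and $2$, and the only one of $T(X_4)$ is $4$. Since $X_3\approx X_4$, in both cases we obtain
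$$\cd W=\cd W_{F(Y)}=\cd W_{F(X_1)}.$$
If $X_1$ were $2$-anisotropic, then $\tau(X_1)=1+t^{33}$, contrary to Corollary~\ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication 1)$\Rightarrow$3) is contained in Table~\ref{tab1}.

Assume 3). Then $\cd X_3\le14$ over every extension of $F$, and (H) follows from Lemma~\ref{fifteen}. Over $F_A$ we have $X_3\approx X_\Delta$, and this variety has canonical $2$-dimension $17$ if $\ell(G)=3$. So $\ell(G)\le2$, and (R) holds by Lemma~\ref{rost}.

It remains to construct $\widetilde F$ under the assumption (R) and to prove that $G$ is $2$-isotropic if $G_{\widetilde F}$ is. This also gives 2)$\Rightarrow$1). We may assume that $F$ is $2$-special. By Proposition~\ref{index} we have $\ind A\le4$, and $\ell(G)=2$ if $\ind A=4$. Define a tower $F\subset F_1\subset F_2\subset\widetilde F$ as follows.
\begin{itemize}
\item If $\ind A=4$, let $F_1$ be a $2$-special closure of $F(\SB_2(D))$. Otherwise let $F_1=F$.
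\item If $G_{F_1}$ has a companion, let $F_2=F_1$. This is always the case for split $A$. Otherwise let $F_2$ be a $2$-special closure of $F_1(V)$, with $V$ from Proposition~\ref{conic}.
\item Choose a companion $G'$ of $G_{F_2}$ and put $\widetilde F=F_2(X_3')$.
\end{itemize}
The same tower serves for all groups with the given $A$ and $\rho$, and $\rho(G_{\widetilde F})=\rho(G'_{\widetilde F})=0$.

Assume that $G_{\widetilde F}$ is $2$-isotropic. Then $X_3'\succeq X_3$ over $F_2$. The variety $X_3'$ is $2$-isotropic over every extension of $F_2$ which kills $\rho$. So $G_{F_2}$ satisfies (H), and it is $2$-isotropic by Proposition~\ref{compare}.

Suppose that $F_2\ne F_1$. Then $\ell=2$ over $F_1$ and over $F_2$, so $\Theta(G_{F_2})=\{1\}$. Thus $X_1\approx V$ over $F_1$, and $\cd(X_1)_{F_1}\le\dim V=32$. On the other hand, this number is an exponent of $[33]$. So it is $0$.

In either case $G_{F_1}$ is $2$-isotropic. If $F_1\ne F$, we conclude by Lemma~\ref{four}.
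\end{proof}

\begin{rem}
Like the criteria of \cite{GaPS16} and \cite{GHZ26}, Theorem~\ref{main} concerns isotropy up to extensions of odd degree. One may ask whether (R) and (H), together with the vanishing of the $3$-primary part of the Rost invariant, force $G$ to be isotropic over $F$ itself. We do not prove this. Motives with $\ff_2$-coefficients do not distinguish a rational point from a point of odd degree.
\end{rem}

\section{On the $J$-invariant of anisotropic groups of type $\E_7$}\label{sec7}

For $\ind A=1$ condition (R) alone is equivalent to $2$-isotropy. The same is true for $\ind A=8$, since then neither holds, by Proposition~\ref{index} and Table~\ref{tab1}. For the other two indices we show that no criterion in terms of $A$ and $G_{F_A}$ is possible.

\begin{prop}\label{example}
Let $n=2$ or $n=4$. There are a field $F\supset\rr$ and groups $G$, $G'$ of type $\E_7$ over $F$ with the same Tits algebra $A$ of index $n$ such that $G_{F_A}\simeq G'_{F_A}$, the group $G'$ is isotropic with $\ell(G')=2$, and $G$ is $2$-anisotropic. In particular, $J(G)=(1,1,1,0)$.
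\end{prop}
\begin{proof}
{\it Step 1.} The isotropic group.

Let $G_0$ be the adjoint real group $\E_{7(-5)}$. It has $\Theta(G_0)=\{1,3,4,6\}$ and a non-split Tits algebra. Its maximal compact subgroup has type $\D_6+\A_1$. The factor $S\simeq\SU_2$ of type $\A_1$ becomes over $\mathbb C$ the subgroup $\SL_2$ attached to a root. The non-trivial central element of $S$ induces the Cartan involution of $G_0$.

Let $N$ be the normalizer of $S$ in $G_0$ and embed $N$ in some $\GL_m$. Consider the $N$-torsor
$$\GL_m\times X_1(G_0)\to\mathcal X=(\GL_m\times X_1(G_0))/N.$$
Twisting $G_0$ by it, we get a group scheme $\mathcal G$ over the smooth irreducible variety $\mathcal X$. It contains a parabolic subgroup of type $1$ and a form of $S$.

Every adjoint group of type $\E_7$ over an extension of $\mathbb C$ which has a parabolic subgroup of type $1$ is a fibre of $\mathcal G$. Indeed, such a group contains the subgroup $\SL_2$ of the highest root, so it is a twist of $G_0$ by an $N$-torsor. By Hilbert's Theorem~90 this torsor is a fibre of $\GL_m\to\GL_m/N$.

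One of these fibres has a Tits algebra of index at least $4$. To see this, take a group over an extension of $\mathbb C$ whose Tits algebra has index $8$ (see \cite{Me96}). The top Chern class of its variety $X_1$ has degree $126$. So $X_1$ has a closed point of degree not divisible by $4$, and we pass to its residue field.

The index cannot grow under specialization on a smooth variety. By Table~\ref{tab1} the generic fibre $G'$ of $\mathcal G$ over $k=\rr(\mathcal X)$ therefore has $\ind A=4$ and $\ell(G')=2$. Let $R\supset k$ be a real closure of the rational function field $\rr(\GL_m\times X_1(G_0))$. The torsor is trivial over $R$.

For $n=2$ put $Y=\SB_2(D)$, and replace $k$ by $k(Y)$ and $R$ by a real closure of $R(Y)$. This is possible because $Y_R$ is rational. The index becomes $2$, and $\ell$ does not change by \eqref{stable}.

\smallskip
{\it Step 2.} The twist.

Write the form of $S$ in $G'$ as $\SL_1(Q)$. Both $A$ and $Q$ are non-split over $R$, so $A\otimes Q$ splits over $R$. Let $F$ be the function field of the affine space of $A\otimes Q$ over $k$, and let $b\in F^\times$ be the reduced norm of the generic element. The determinant takes negative values over $R$. Hence $F$ embeds over $k$ in a real closed field $R'\supset R$ in which $b<0$.

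Let $G$ be the twist of $G'_F$ by the class $(b)\in H^1(F,\mu_2)$, where $\mu_2$ is the center of $\SL_1(Q)$. This subgroup lifts to the simply connected cover of $G'$, so $G$ has the same Tits algebra. Over $R'$ we twist $G_0$ by its Cartan involution and obtain the compact form. Since $R'$ is $2$-special, $G$ is $2$-anisotropic.

Over $F_A$ the algebras $A\otimes Q$ and $Q$ are Brauer equivalent, so $b$ is a reduced norm of $Q_{F_A}$. Hence $(b)$ has trivial image in $H^1(F_A,\SL_1(Q))$, and $G_{F_A}\simeq G'_{F_A}$.
\end{proof}

\begin{rem}
An anisotropic group with $J=(1,1,1,0)$ can also be written down directly. Over $F=\rr(t_1,\dots,t_5)$ the Hermitian form $\langle t_1,\dots,t_5,t_1\cdots t_5\rangle$ defines a torsor under the compact group $\SU_6\subset\Spin_{12}$. Let $G$ be the twist of the compact simply connected group of type $\E_7$ by this torsor. It is compact at an ordering in which all $t_i$ are positive. It contains commuting subgroups $\SU_2$ and $\Spin(q)$ with
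$$q=\langle1,1\rangle\otimes\langle t_1,\dots,t_5,t_1\cdots t_5\rangle.$$
Here $[A]=(-1,-1)$. Over $F_A$ the group $\SU_2$ splits, and $q$ stays anisotropic because its non-zero residue forms are $\langle1,1\rangle$. Thus $\ell(G)=2$.
\end{rem}

\begin{thm}\label{jthm}
For a $2$-anisotropic group $G$ of type $\E_7$ the pair $(\ind A,J(G))$ appears in Table~\ref{tab3}. Every pair of the table occurs over some field of characteristic $0$.
\end{thm}

\begin{table}[H]
\caption{$J$-invariants of $2$-anisotropic groups of type $\E_7$}\label{tab3}
\begin{tabular}{c|l}
$\ind A$ & $J(G)$\\
\hline
$1$ & $(0,1,1,1)$\\
$2$ & $(1,0,0,0)$, $(1,1,0,0)$, $(1,1,1,0)$, $(1,1,1,1)$\\
$4$ & $(1,1,1,0)$, $(1,1,1,1)$\\
$8$ & $(1,1,1,1)$
\end{tabular}
\end{table}

\begin{proof}
The restrictions follow from \ref{inv} and Proposition~\ref{index}.

A group with $\ind A=8$ exists by \cite{Me96}, and it has $\ell=3$. Over the function fields of $\SB_4(D)$, $\SB_2(D)$ and $\SB(D)$ the index becomes $4$, $2$ and $1$, while $\ell$ stays equal to $3$ by \eqref{stable}. This gives the last entry of each row. The value $(1,1,1,0)$ is realized by Proposition~\ref{example}, the value $(1,0,0,0)$ by the compact real group, and the value $(1,1,0,0)$ by \cite[Proposition~6.6]{GHZ26}.
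\end{proof}

\begin{thebibliography}{GaPS16}

\bibitem[Br05]{Br05} P.~Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005).

\bibitem[CGM05]{CGM05} V.~Chernousov, S.~Gille, A.~Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005).

\bibitem[DC13]{DC13} C.~De Clercq, \emph{A going down theorem for Grothendieck Chow motives}, Q. J. Math. 64 (2013); arXiv:1001.0645.

\bibitem[DCG17]{DCG17} C.~De Clercq, S.~Garibaldi, \emph{Tits $p$-indexes of semisimple algebraic groups}, J. London Math. Soc. 95 (2017).

\bibitem[DCQ]{DCQ} C.~De Clercq, A.~Qu\'eguiner-Mathieu, \emph{Higher Tate traces of Chow motives}, preprint, 2023.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.

\bibitem[GaPS16]{GaPS16} S.~Garibaldi, V.~Petrov, N.~Semenov, \emph{Shells of twisted flag varieties and the Rost invariant}, Duke Math. J. 165 (2016).

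\bibitem[GHZ26]{GHZ26} N.~Geldhauser, A.~Henke, M.~Zhykhovich, \emph{Motives, cohomological invariants and the Freudenthal magic square}, arXiv:2603.10617.

\bibitem[He23]{He23} A.~Henke, doctoral thesis, LMU M\"unchen, 2023; cited after \cite{GHZ26}.

\bibitem[Ho99]{Ho99} D.~Hoffmann, \emph{On a conjecture of Izhboldin on similarity of quadratic forms}, Doc. Math. 4 (1999), 61--64.

\bibitem[IT14]{IT14} L.~Illusie, M.~Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque 363--364 (2014).

\bibitem[Ka10]{Ka10} N.~Karpenko, \emph{Canonical dimension}, Proceedings of the ICM 2010, Vol.~II.

\bibitem[Ka13a]{Ka13a} N.~Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. reine angew. Math. 677 (2013).

\bibitem[Ka13b]{Ka13b} N.~Karpenko, \emph{Isotropy of orthogonal involutions}, with an appendix by J.-P.~Tignol, Amer. J. Math. 135 (2013).

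\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS Colloq. Publ. 44, 1998.

\bibitem[La73]{La73} P.~Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. 17 (1973).

\bibitem[Mac72]{Mac72} I.~G.~Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972).

\bibitem[Me96]{Me96} A.~Merkurjev, \emph{Maximal indexes of Tits algebras}, Doc. Math. 1 (1996).

\bibitem[Me02]{Me02} A.~Merkurjev, \emph{Algebraic oriented cohomology theories}, Contemp. Math. 300 (2002).

\bibitem[MT95]{MT95} A.~Merkurjev, J.-P.~Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. reine angew. Math. 461 (1995).

\bibitem[MT16]{MT16} A.~Merkurjev, J.-P.~Tignol, \emph{Excellence of function fields of conics}, Enseign. Math. 62 (2016).

\bibitem[PSZ08]{PSZ08} V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

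\bibitem[PSt11]{PSt11} V.~Petrov, A.~Stavrova, \emph{The Tits indices over semilocal rings}, Transform. Groups 16 (2011); arXiv:0807.2140.

\bibitem[Ro90]{Ro90} M.~Rost, \emph{On quadratic forms isotropic over the function field of a conic}, Math. Ann. 288 (1990).

\bibitem[Ro06]{Ro06} M.~Rost, \emph{On the basic correspondence of a splitting variety}, preprint, 2006.

\bibitem[S16]{S16} N.~Semenov, \emph{Motivic construction of cohomological invariants}, Comment. Math. Helv. 91 (2016).

\bibitem[Ti66]{Ti66} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966), 33--62.

\bibitem[Zh24]{Zh24} M.~Zhykhovich, \emph{The $J$-invariant over splitting fields of Tits algebras}, Compos. Math. 160 (2024).

\end{thebibliography}

\end{document}
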